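\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Sym}{Sym}
\newcommand{\id}{\mathrm{id}}\newcommand{\op}{\mathrm{op}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}\newtheorem{lemm}[prop]{Lemma}
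\newtheorem{coro}[prop]{Corollary}\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}\newtheorem{defi}[prop]{Definition}

\title{Orbifold Fano hosts of abelian varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Lee asked whether the derived category of every smooth projective variety embeds into that of a Fano orbifold, and proved this for Jacobians. We prove it for every abelian variety defined over $\Qb$, in every dimension, and for its quotient stacks by finite groups. The hosts are quotients of smooth Fano varieties by finite groups acting freely in codimension one.

The proof gives a criterion which involves only the class of the diagonal in the Grothendieck group. It also applies, over $\Qb$, to generalized Kummer varieties, to all smooth projective rational threefolds, and to all smooth and proper categories glued from these.
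\end{abstract}
\maketitle

\section{Introduction}

Which derived categories occur inside derived categories of Fano varieties? Bondal asked whether every smooth projective variety $Y$ is a \emph{Fano visitor}, that is, whether $D^b(Y)$ embeds fully faithfully into $D^b(X)$ for a smooth Fano variety $X$. Kiem and Lee \cite{KL} proposed the following version. A \emph{Fano orbifold} is a smooth Deligne--Mumford stack, with trivial stabilizers in codimension at most one, whose coarse moduli space is Fano. It is an \emph{orbifold Fano host} of every category which embeds into its derived category.

\begin{ques}\label{q.main}\cite{KL}
Does every smooth projective variety have an orbifold Fano host?
\end{ques}

Complete intersections \cite{KKLL}, curves \cite{Na,FK,LM1} and general Enriques surfaces \cite{Ku2,Tu} are Fano visitors. Kiem and Lee constructed orbifold Fano hosts for quasi-smooth weighted complete intersections, for Jacobians, and for some Kummer, bielliptic and product-quotient surfaces. Later Lee and Moon \cite{LM2} showed that Jacobians are Fano visitors.

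These results on abelian varieties start from a curve whose Jacobian is the given variety. But in every dimension $g\ge4$ there are abelian varieties over $\Qb$ which are not even isogenous to a Jacobian \cite{Ts}. Our main result needs no relation of this kind.

\begin{theo}\label{t.main} (Theorem \ref{t.curve} and Proposition \ref{p.ab})
Every abelian variety $A$ defined over $\Qb$ has an orbifold Fano host. So does $[A/G]$, for every finite group $G$ of automorphisms of the variety $A$ defined over $\Qb$. The host can be taken of the form $[X/\Gamma]$, where $X$ is a smooth Fano variety and $\Gamma$ is a finite group acting freely in codimension one.
\end{theo}

In particular all abelian varieties with complex multiplication have orbifold Fano hosts. The theorem is a case of a more general one.

\begin{defi}\label{d.type}
Let a finite group $G$ act on a disjoint union of smooth projective curves $C_1,\dots,C_N$, and hence on their product. Let $V\to C_1\times\dots\times C_N$ be a connected $G$-equivariant finite \'etale cover. We call $[V/G]$ a \emph{curve quotient}.

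A smooth and proper category $\cY$ over $\Qb$ is \emph{of curve type} if the class of $\id_\cY$, in the Grothendieck group of endofunctors, is a finite sum of classes of functors which factor through derived categories of curve quotients over $\Qb$. A variety or stack is of curve type if its derived category is.
\end{defi}

For a variety $Y$ this is a condition on $[\cO_\Delta]\in K_0(Y\times Y)$. The functors in it need not be fully faithful.

\begin{theo}\label{t.general} (Theorem \ref{t.curve})
Every category of curve type has an orbifold Fano host.
\end{theo}

\begin{coro} (Corollary \ref{c.list})
The following varieties over $\Qb$ have orbifold Fano hosts: free quotients of abelian varieties, Kummer surfaces and their Hilbert schemes of points, generalized Kummer varieties, and smooth projective threefolds which are rational or birational to an abelian threefold.
\end{coro}

The idea is as follows. By Belyi's theorem every curve over $\Qb$ is dominated by a curve $C$ which is rigid together with a group action. The action extends to a Fano host of $C$. Multiplying a power of this host by copies of a del Pezzo surface, we obtain hosts for equivariant diagrams in $D^b(C^N)$ indexed by any finite poset. Our main step, Theorem \ref{t.crit}, determines which categories embed into such diagram categories: the only obstruction lies in $K_0$.

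This step was suggested by Efimov's Wall finiteness obstruction for dg categories \cite{Ef}, which he used to embed phantom categories into categories with full exceptional collections. We reprove the case we need in \S\ref{s.fin}. The passage from hosts of curves to hosts of symmetric powers follows \cite{KL}.

We do not settle Question \ref{q.main} or Bondal's question. Our hosts are orbifolds, and the proof of Theorem \ref{t.main} does not extend to arbitrary complex abelian varieties (see \S\ref{s.disc}).

\medskip
\noindent\textbf{Notation}. Put $k=\Qb\subset\CC$. A host of an object over $k$ means a host of its base change to $\CC$. Unless stated otherwise, a linear category is a small idempotent complete $k$-linear stable $\infty$-category, or equivalently a dg category up to Morita equivalence. Limits and colimits are homotopy limits and colimits, $\Hom$ denotes a complex, and an embedding is a fully faithful functor. We write $\Fun_k(\cC,\cT)$ for exact linear functors and $\Fun(K,\cT)$ for diagrams of shape $K$. If a finite group $\Gamma$ acts on $\cC$, then $\cC^\Gamma$ is the equivariant category. Thus $D^b(W)^\Gamma=D^b([W/\Gamma])$. Group actions need not be faithful.

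\section{Preliminaries}

\subsection{The class of the diagonal}

We use the following facts from \cite{TV}. A linear category is \emph{homotopically finitely presented} (hfp) if it is a compact object among linear categories. In that case it has a generator, and the endomorphism algebra of any generator is a homotopy retract of a finite cell dg algebra. Smooth and proper categories are hfp, finite colimits of hfp categories are hfp, and hfp categories are smooth. So the diagonal bimodule of an hfp category $\cS$ has a class
$$\delta(\cS)\in K_0(\cS\otimes\cS^\op).$$
For a functor $u$ we write $u_*$ for the map induced by $u\otimes u^\op$.

\begin{lemm}\label{l.push}
Let $\cS=\cS_1\sqcup_{\cS_0}\cS_2$ be a pushout of hfp categories, with structure functors $u_i:\cS_i\to\cS$. Then
$\delta(\cS)=u_{1*}\delta(\cS_1)+u_{2*}\delta(\cS_2)-u_{0*}\delta(\cS_0)$.
\end{lemm}
\begin{proof}
The category of $\cS$-modules is the fiber product of the categories of $\cS_i$-modules, so the same holds for its Hom complexes. By adjunction, the identity functor on $\cS$-modules is the pushout of the three functors $u_{i!}u_i^*$. The kernel of $u_{i!}u_i^*$ is the image of the diagonal of $\cS_i$.
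\end{proof}

A smooth and proper category $\cC$ is dualizable, with dual $\cC^\vee=\cC^\op$. Thus $\Fun_k(\cC^\vee,\cT)=\cC\otimes\cT$. A functor $\Phi$ between such categories has a transpose $\Phi^\vee$ and adjoints $\Phi^L,\Phi^R$.

\begin{lemm}\label{l.class}
Let $\Phi:\cY\to\cX$ be a functor of smooth and proper categories with $[\Phi^R\Phi]=[\id_\cY]$. Then $\Phi^\vee_*\delta(\cX^\vee)=\delta(\cY^\vee)$.
\end{lemm}
\begin{proof}
Put $f=\Phi^\vee=(\Phi^L)^\op$. Viewed as an endofunctor of $\cY^\vee$, the image of the diagonal of $\cX^\vee$ is $ff^R=(\Phi^L\Phi^{LL})^\op$. Passing to the opposite functor and then twice to the right adjoint turns it into $\Phi^R\Phi$. These operations are exact anti-equivalences of endofunctor categories, and they preserve the identity.
\end{proof}

\subsection{Hochschild cohomology}

For an endofunctor $\gamma$ of $\cC$ put $\HH^*(\cC,\gamma)=\Ext^*(\id,\gamma)$, and put $\HH^*(\cC)=\HH^*(\cC,\id)$. For smooth and proper categories these groups satisfy the K\"unneth formula. We need three more facts.

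\begin{enumerate}
\item[(H1)] If a finite group $\Gamma$ acts on $\cC$, then
$\HH^*(\cC^\Gamma)=\big(\bigoplus_{\gamma\in\Gamma}\HH^*(\cC,\gamma)\big)^\Gamma$ \cite{Pe}.
\item[(H2)] Let $\cB$ be the gluing of a smooth and proper category $\cB_0$ with $\Perf k$ along an object $M\in\cB_0$. There is a long exact sequence \cite{Ku1}
$$\cdots\to\HH^i(\cB)\to\HH^i(\cB_0)\oplus\HH^i(k)\to\Ext^i(M,M)\to\cdots.$$
\item[(H3)] For a finite poset $P$ put $kP=\Fun(P,\Perf k)$. It is smooth and proper, and $\Fun(P,\cC)=\cC\otimes kP$. Let $\gamma$ be an automorphism of $P$. By the bar resolution, $\HH^*(kP,\gamma)$ is computed by a complex with one copy of $k$ for each chain $p_0<\dots<p_n$ satisfying $p_0\le\gamma p_n$. For $\gamma=\id$ this gives $\HH^*(kP)=H^*(|P|,k)$ \cite{GS}, and evaluation on the constant diagram $k_P$ is an isomorphism onto $\Ext^*(k_P,k_P)$.
\end{enumerate}

\subsection{Fano hosts of diagram categories}

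\begin{prop}\label{p.host}
Let a finite group $\Gamma$ act on a smooth complex projective variety $W$ and on a smooth Fano variety $X$. Suppose there is a $\Gamma$-equivariant embedding $D^b(W)\to D^b(X)$. Then for every finite $\Gamma$-poset $P$ the category $\Fun(P,D^b(W))^\Gamma$ has an orbifold Fano host $[X'/\Gamma]$, with $X'$ smooth and Fano.
\end{prop}
\begin{proof}
Adding a free orbit of isolated points to $P$, we may assume that $\Gamma$ acts faithfully on $P$. Let $F$ be the blowup of $\PP^2$ at a point, with exceptional curve $E$. Then $H^*(F,\cO(E))=\CC$ and $H^*(F,\cO(-E))=0$. Let $\Gamma$ permute the factors of $F^P=\prod_{p\in P}F$, and let $E_p$ be the pullback of $E$ from the factor $p$. Consider the ideal sheaves
$$L_p=\cO\Big(-\sum_{q\le p}E_q\Big)\subset\cO_{F^P}.$$
By the K\"unneth formula, $\Ext^*(L_p,L_q)$ is spanned by the inclusion if $q\le p$, and is zero otherwise. The indecomposable projectives of $\CC P$ have the same morphisms. The group permutes the ideals $L_p$ and their inclusions, so we get an equivariant embedding $\CC P\to D^b(F^P)$.

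Put $X'=X\times F^P$. Tensoring the two embeddings and taking equivariant categories gives an embedding
$$\Fun(P,D^b(W))^\Gamma\to D^b([X'/\Gamma]).$$
A nontrivial permutation has fixed locus of codimension at least two in $F^P$. Hence $\Gamma$ acts freely in codimension one on the Fano variety $X'$, and $X'/\Gamma$ is Fano.
\end{proof}

\section{Finite diagrams}\label{s.fin}

In this section we show that a functor out of an hfp category with $\delta=0$ is determined by a finite diagram of its values. In \S\ref{s.sk} and \S\ref{s.wall}, stable $\infty$-categories are not assumed idempotent complete. Recall that such a category is $\QQ$-linear if and only if nonzero integers act invertibly, and that exact functors between such categories are automatically $\QQ$-linear.

\subsection{Sketches}\label{s.sk}

A \emph{sketch} is a simplicial set $K$ with a set of marked vertices and a set of marked squares $\Delta^1\times\Delta^1\to K$. A \emph{model} of $K$ in a stable category $\cT$ is a diagram $K\to\cT$ sending marked vertices to zero objects and marked squares to cartesian squares. Models form a full subcategory $\Mod(K,\cT)\subset\Fun(K,\cT)$.

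We say that $K$ \emph{presents} a $\QQ$-linear stable category $\cC$ if a model $K\to\cC$ is given which induces an equivalence $\Fun_\QQ(\cC,\cT)\simeq\Mod(K,\cT)$ for all $\QQ$-linear stable $\cT$. We call $\cC$ \emph{finite} if a finite sketch presents it.

\begin{lemm}\label{l.sk}
(1) Every finite sketch $K$ presents some $\cC$. Given a model in $\cC$ of a finite sketch $L$, there is a finite sketch $K'\supset K$ presenting $\cC$ such that this model comes from a map of sketches $L\to K'$.\\
(2) Finite categories are closed under finite colimits.
\end{lemm}
\begin{proof}
(1) We use the small object argument. Build finite sketches $K=K_0\subset K_1\subset\cdots$ by performing one of the following operations at each step.
\begin{enumerate}
\item[(a)] Fill an inner horn.
\item[(b)] Let $I=\emptyset$ or $I=\Lambda^2_0$, so that $I\star\Delta^0$ is a vertex or a square. Extend a map $I\to K_i$ to a new marked copy of $I\star\Delta^0$. Or, for $n\ge1$, take a map $I\star\partial\Delta^n\to K_i$ for which $I\star\{0\}$ is marked, and extend it over a new copy of $I\star\Delta^n$. The dual operations are also allowed.
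\item[(c)] Adjoin a left and a right inverse to an edge which is invertible in all $\QQ$-linear models.
\item[(d)] Mark a vertex which is zero, or a square which is cartesian, in all $\QQ$-linear models.
\end{enumerate}
None of these changes $\Mod(-,\cT)$ up to equivalence. For (b) this is the existence and the universal property of zero objects, pushouts and pullbacks in $\cT$. Only countably many operations become available, so we can arrange to perform them all. Let $\cC=\bigcup K_i$.

By (a), $\cC$ is an $\infty$-category. By (b), it has a marked vertex and marked vertices are zero objects. Also every span and every cospan lies in a marked square, and marked squares are both pushouts and pullbacks. Hence $\cC$ is stable and its models are the exact functors. By (c), it is $\QQ$-linear. So every $K_i$ presents $\cC$. By (d), all zero objects and cartesian squares of $\cC$ are marked. A model of $L$ is therefore a map of sketches $L\to\cC$, and it factors through some $K_i$.

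(2) The empty sketch presents the initial category, so it suffices to treat pushouts. By (1), a span of finite categories comes from a span of finite sketches $K'\leftarrow L\to K''$. Let $J$ be an edge with a left and a right inverse adjoined. The double mapping cylinder $K'\sqcup_L(L\times J)\sqcup_LK''$ presents the pushout.
\end{proof}

\subsection{The Wall obstruction}\label{s.wall}

For a dg algebra $A$ over $\QQ$, let $A^\flat\subset\Perf A$ be the stable subcategory generated by $A$, without adding direct summands. The functor $A\mapsto A^\flat$ preserves pushouts. Let $\QQ\langle x\rangle$ be a free algebra on one homogeneous generator. The category $\QQ\langle x\rangle^\flat$ is finite, since an object with a morphism to a given shift of itself is a model of a finite sketch. Attaching a cell to an algebra is a pushout along $\QQ\langle x\rangle\to\QQ$. By Lemma \ref{l.sk}, it preserves finiteness of $A^\flat$.

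We also use Thomason's theorem \cite{Th}: an object of a triangulated category lies in a dense triangulated subcategory if and only if its class comes from $K_0$ of that subcategory.

The next proposition is a form of Efimov's theorem \cite{Ef}. We give a proof because we need to keep track of the generator. It uses Mather's mapping torus trick \cite{Ma}.

\begin{prop}\label{p.wall}
If $A$ is an hfp dg algebra over $\QQ$ with $\delta(A)=0$, then $A^\flat$ is finite.
\end{prop}
\begin{proof}
There are a finite cell algebra $B$ and functors $i:A^\flat\to B^\flat$, $r:B^\flat\to A^\flat$ with $ri\simeq\id$. For an endofunctor $e$, let $T(e)$ be the coequalizer of $e$ and the identity. Then $T(ir)$ is finite by Lemma \ref{l.sk}. Both $T(ir)$ and $T(ri)$ corepresent pairs of functors $F$ on $B^\flat$ and $G$ on $A^\flat$ with isomorphisms $F\simeq Gr$ and $G\simeq Fi$. Hence
$$T(ir)\simeq T(ri)\simeq T(\id)=A[t^{\pm1}]^\flat$$
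is finite, where $t$ is a central variable of degree zero.

Let $M$ be the diagonal bimodule of $A$. Its tensor algebra is $T_A(M)=A[x]$. Map $A[x]$ to $A[t^{\pm1}]$ by $x\mapsto t-1$, and to $A$ by $x\mapsto0$. The first map is the localization at $1+x$, so the pushout is $A$.

Since $[M]=0$, Thomason's theorem shows that $M$ is a finite iterated extension of shifts of the free bimodule. Let $0=M_0\to M_1\to\dots\to M_m=M$ be such a filtration. Each map $T_A(M/M_j)\to T_A(M/M_{j+1})$ attaches one cell, and so does any pushout of it. Thus $A$ is obtained from $A[t^{\pm1}]$ by attaching $m$ cells.
\end{proof}

\subsection{Posets}

\begin{coro}\label{c.poset}
Let $\cR_0$ be an hfp category over a number field $k_0$ with $\delta(\cR_0)=0$, and let $c\in\cR_0$. Put $\cR=\cR_0\otimes_{k_0}k$. There are a finite poset $P$, an element $p\in P$ and a diagram $P\to\cR$ sending $p$ to $c$, such that the restriction
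$$\Fun_k(\cR,\cB)\to\Fun(P,\cB)$$
is an embedding for every $k$-linear category $\cB$.
\end{coro}
\begin{proof}
Regard $\cR_0$ as a $\QQ$-linear category. It is still hfp, because the right adjoint of restriction of scalars is $-\otimes_\QQ k_0$, which preserves filtered colimits. The field $k_0$ is a direct factor of $k_0\otimes_\QQ k_0$. This has two consequences. The class $\delta(\cR_0)$ also vanishes over $\QQ$, and $\Fun_k(\cR,\cB)=\Fun_{k_0}(\cR_0,\cB)$ is a direct factor of $\Fun_\QQ(\cR_0,\cB)$.

Let $g$ be a generator of $\cR_0$, and let $A$ be the endomorphism algebra of $c\oplus g\oplus g[1]$. This object is a generator with the same class as $c$. So $c\in A^\flat$ by Thomason's theorem. By Proposition \ref{p.wall} and Lemma \ref{l.sk}(1), a finite sketch $K$ with $c$ among its vertices presents $A^\flat$. Since $\cB$ is idempotent complete,
$$\Fun_\QQ(\cR_0,\cB)=\Mod(K,\cB)\subset\Fun(K,\cB).$$
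Finally, every finite simplicial set $K$ receives a localizing morphism, surjective on vertices, from the nerve of a finite poset $P$ \cite[\S6.3.7]{Lu}. Restriction along it is an embedding $\Fun(K,\cB)\to\Fun(P,\cB)$.
\end{proof}

\section{An embeddability criterion}

\begin{theo}\label{t.crit}
Let a finite group $\Gamma$ act on a smooth and proper category $\cA$ over $k$. Suppose that $\HH^*(\cA)^\Gamma=k$ and that $\cA^\Gamma$ contains an exceptional object $O$. For a smooth and proper category $\cY$ over $k$ the following are equivalent.
\begin{enumerate}
\item $\cY$ embeds into $\Fun(P,\cA)^\Gamma$ for some finite $\Gamma$-poset $P$.
\item $[\id_\cY]=\sum_i[\Psi_i\Phi_i]$ for finitely many subgroups $G_i\subset\Gamma$ and functors $\Phi_i:\cY\to\cA^{G_i}$, $\Psi_i:\cA^{G_i}\to\cY$.
\end{enumerate}
\end{theo}

\begin{proof}
The category $\Fun(P,\cA)^\Gamma$ has a semiorthogonal decomposition with one component $\cA^G$ for each orbit $\Gamma/G$ in $P$. The class of its identity is the sum of the classes of the projections. A smooth and proper subcategory is admissible, so (1) implies (2). We prove the converse in five steps.

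\medskip
\noindent\emph{Step 1. We may assume that there is a functor $\Phi:\cY\to\cA^\Gamma$ with $[\Phi^R\Phi]=[\id_\cY]$.}

Put $\Phi_i'=\Psi_i^L$ and $I=\{0<1\}$. Let $\Theta$ be the poset with two minimal and three maximal elements, each of the former below each of the latter. Then $\chi(|\Theta|)=-1$. Define a functor
$$\cY\to\Fun(I\sqcup\Theta\sqcup\Theta,\cA^{G_i})$$
as follows. On $I$ it is the zero morphism $\Phi_i'\to\Phi_i[1]$. On the two copies of $\Theta$ it is constant, with values $\Phi_i'$ and $\Phi_i$. Computing Hom complexes of diagrams, we see that its composite with its right adjoint has class
$$\big([\Phi_i'^R\Phi_i']+[\Phi_i^R\Phi_i]+[\Phi_i'^R\Phi_i]\big)-[\Phi_i'^R\Phi_i']-[\Phi_i^R\Phi_i]=[\Psi_i\Phi_i].$$
Together these functors map $\cY$ to $\Fun(T_0,\cA)^\Gamma$, where
$T_0=\bigsqcup_i\Gamma/G_i\times(I\sqcup\Theta\sqcup\Theta)$.

Let $T$ be $T_0$ with a greatest element adjoined, and put $\cA'=\Fun(T,\cA)$. Extension by zero from $T_0$ to $T$ is an embedding. So we obtain $\Phi:\cY\to\cA'^\Gamma$ with $[\Phi^R\Phi]=[\id_\cY]$. Since $|T|$ is contractible, (H3) shows that $\cA'$ and the constant diagram $O_T$ satisfy the hypotheses of the theorem. Moreover $\Fun(P,\cA')=\Fun(P\times T,\cA)$. We replace $\cA$ by $\cA'$, and from now on write $\cX=\cA^\Gamma$.

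\medskip
\noindent\emph{Step 2. A category $\cB$ with $\HH^*(\cB)=k$.}

Embed $\Gamma$ into a unitary group $U=U(n)$ with $n\ge1$, and put $Z=\Gamma\backslash U$. Then $Z$ is a closed connected manifold with $\chi(Z)=0$. Since $U$ is connected, $\Gamma$ acts trivially on its cohomology. Hence
\begin{equation}\label{e.ZU}
H^*(Z,k)\xrightarrow{\ \sim\ }H^*(U,k).
\end{equation}
Triangulate $Z$, lift the triangulation to $U$, and let $Q$ be the poset of simplices of $U$. Then $Q/\Gamma$ is the poset of simplices of $Z$. Put
$$\cB_0=\Fun(Q,\cA)^\Gamma.$$
Two distinct lifts of a simplex of $Z$ have no common face. So $q\le q'$ and $q\le\gamma q'$ imply $\gamma=1$. By (H3), $\HH^*(kQ,\gamma)=0$ for $\gamma\ne1$. By (H1) and the K\"unneth formula,
$$\HH^*(\cB_0)=\big(\HH^*(\cA)\otimes H^*(U,k)\big)^\Gamma=H^*(U,k).$$
For the constant diagram $O_Q\in\cB_0$ we likewise have
$$\Ext^*(O_Q,O_Q)=\big(\Ext^*_\cA(O,O)\otimes H^*(U,k)\big)^\Gamma=H^*(U,k).$$
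By (H3), the evaluation map from the first space to the second is an isomorphism.

Let $Q^+=Q\cup\{\infty\}$, with $\infty$ a greatest element. Let $\cB\subset\Fun(Q^+,\cA)^\Gamma$ consist of the diagrams whose value at $\infty$ lies in $\langle O\rangle\subset\cA^\Gamma$. This is the gluing of $\cB_0$ with $\Perf k$ along $O_Q$. It is smooth and proper, and $\HH^*(\cB)=k$ by (H2).

\medskip
\noindent\emph{Step 3. We embed $\cY$ into a fiber product.}

Let $\Loc(Z,\cX)=\lim_Z\cX$ be the category of local systems on $Z$ with values in $\cX$. Using $\Phi$ and evaluation at a base point of $Z$, form
$$\cD=\cY\times_\cX\Loc(Z,\cX).$$
Restriction, followed by pullback along $Q\to Q/\Gamma$, gives a functor
$$\lambda:\Loc(Z,\cX)\to\Fun(Q/\Gamma,\cX)\to\cB_0.$$
It takes the constant local system $a_Z$ to the constant diagram $a_Q$. On morphisms from $a_Z$ to $a'_Z$ it is the natural map
$$\Hom_\cA(a,a')^\Gamma\otimes C^*(Z,k)\to\big(\Hom_\cA(a,a')\otimes C^*(U,k)\big)^\Gamma.$$
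This is a quasi-isomorphism by \eqref{e.ZU}.

Map $\cD$ to $\cB_0$ through $\lambda$, and map $\cX$ to $\cB_0$ by $a\mapsto a_Q$. We claim that
\begin{equation}\label{e.emb}
\cY\to\cX\times_{\cB_0}\cD,\qquad y\mapsto\big(\Phi y,\,(y,(\Phi y)_Z)\big)
\end{equation}
is an embedding. Given $y,y'\in\cY$, put $H=\Hom_\cX(\Phi y,\Phi y')$ and $H_Z=H\otimes C^*(Z,k)$. By the preceding paragraph, the Hom complex between their images is
$$H\times_{H_Z}\big(H_Z\times_H\Hom_\cY(y,y')\big)=H\times_H\Hom_\cY(y,y').$$
The composite $H\to H_Z\to H$ is the identity, so this is $\Hom_\cY(y,y')$.

\medskip
\noindent\emph{Step 4. We embed $\cD$ into diagrams in $\cB$.}

Let $\cX^\vee\otimes Z$ be the colimit of the constant diagram $\cX^\vee$ over $Z$, and put
$$\cS=\cY^\vee\sqcup_{\cX^\vee}(\cX^\vee\otimes Z),\qquad\cR=\cS\otimes\cB.$$
Then $\cD=\Fun_k(\cS,\Perf k)$. Both $\cS$ and $\cR$ are finite colimits of smooth and proper categories, so they are hfp.

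Apply Lemma \ref{l.push} to the cells of the connected complex $Z$. It shows that $\delta(\cX^\vee\otimes Z)$ is $\chi(Z)$ times the image of $\delta(\cX^\vee)$, which is zero. By the same lemma, $\delta(\cS)$ is the image of $\delta(\cY^\vee)-\Phi^\vee_*\delta(\cX^\vee)$. This vanishes by Step 1 and Lemma \ref{l.class}. Hence $\delta(\cR)=\delta(\cS)\boxtimes\delta(\cB)=0$.

By Step 2, $\id_\cB$ is an exceptional object of $\Fun_k(\cB,\cB)$. We therefore have an embedding
$$\cD=\Fun_k(\cS,\Perf k)\to\Fun_k(\cS,\Fun_k(\cB,\cB))=\Fun_k(\cR,\cB),\qquad d\mapsto d\otimes\id_\cB.$$
Let $\varphi:\cD\to\cB$ be the functor $\cD\to\cB_0$ of Step 3, followed by extension by zero to $Q^+$. It is the transpose of a composite
$$\cB^\vee\to\Fun(Q/\Gamma,\cX)^\vee\to\cX^\vee\otimes Z\to\cS.$$
This composite is an object $c$ of $\Fun_k(\cB^\vee,\cS)=\cR$, and $\varphi(d)=(d\otimes\id_\cB)(c)$.

Smooth and proper categories over $k$, and functors between them, descend to number fields \cite{To}. So $\cR$, the object $c$ and the equality $\delta(\cR)=0$ are defined over a number field. Corollary \ref{c.poset} now gives a finite poset $P$, an element $p\in P$ and an embedding
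$$\cD\to\Fun(P,\cB)\subset\Fun(P\times Q^+,\cA)^\Gamma$$
whose value at $p$ is $\varphi$. Here $\Gamma$ acts trivially on $P$.

\medskip
\noindent\emph{Step 5. Conclusion.}

By \eqref{e.emb} and Step 4, $\cY$ embeds into
\begin{equation}\label{e.fib}
\cA^\Gamma\times_{\Fun(Q,\cA)^\Gamma}\Fun(P\times Q^+,\cA)^\Gamma,
\end{equation}
where the right-hand functor is restriction to $\{p\}\times Q$. Form the $\Gamma$-poset
$$\widetilde P=\{*\}\sqcup Q\sqcup(P\times Q^+).$$
It has the given order on each piece. In addition each $q\in Q$ lies below $*$, and below all $(p',q')$ with $p\le p'$ and $q\le q'$. An equivariant diagram on $\widetilde P$ consists of objects $a\in\cA^\Gamma$, $N\in\Fun(Q,\cA)^\Gamma$ and $N'\in\Fun(P\times Q^+,\cA)^\Gamma$, together with morphisms
$$a_Q\leftarrow N\to N'|_{\{p\}\times Q}.$$
The fiber product \eqref{e.fib} is the full subcategory on which both morphisms are invertible. Hence $\cY$ embeds into $\Fun(\widetilde P,\cA)^\Gamma$.
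\end{proof}

\section{Curves}

\subsection{Equivariant Fano hosts}

\begin{prop}\label{p.eq}
Let $C$ be a smooth complex projective curve of genus at least two, and let $\Gamma_0\subset\mathrm{Aut}(C)$. There are a smooth Fano variety $M$ with a $\Gamma_0$-action and, for every $N$, an embedding $D^b(C^N)\to D^b(M^N)$ which is equivariant for $\Gamma_0\wr S_N$.
\end{prop}
\begin{proof}
Let $\xi$ be the linearized line bundle associated with a free orbit, so that $\deg\xi=|\Gamma_0|$. Choose a prime $r>|\Gamma_0|$. The moduli space $M$ of stable bundles of rank $r$ and determinant $\xi$ is a smooth Fano variety with Picard group $\mathbb Z$, and $\Gamma_0$ acts on it. By \cite[Theorem A]{LM1}, a universal bundle $\cE$ on $C\times M$ is the kernel of an embedding $D^b(C)\to D^b(M)$. It remains to linearize $\cE$.

Write $\det\cE=\xi\boxtimes L$. For $\gamma\in\Gamma_0$, the universal property shows that $\gamma^*\cE$ differs from $\cE$ by a line bundle from $M$. The group acts trivially on $\mathrm{Pic}\,M$, so taking determinants shows that this line bundle is trivial.

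Since $\cE$ is simple and invariant, the obstruction to linearizing it is a class $o\in H^2(\Gamma_0,\CC^*)$. Taking determinants again, we see that the obstruction for $L$ is $ro$. So the obstruction for $\cE\otimes L^a$ is $(1+ar)o$. Choose $a$ such that $|\Gamma_0|$ divides $1+ar$. Then $\cE\otimes L^a$ can be linearized, and its $N$-th exterior tensor power is the required kernel.
\end{proof}

\subsection{Rigid covers}

\begin{lemm}\label{l.belyi}
Let $[V_i/H_i]$ be finitely many curve quotients over $k$. There are a curve $C$ of genus at least two and a Galois cover $C\to\PP^1$, with group $\Gamma_0$ and branched only over $0,1,\infty$, with the following property. For some $N$ there are finite groups $G_i$, homomorphisms $G_i\to\Gamma_0\wr S_N$ and embeddings
$$D^b([V_i/H_i])\to D^b([C^N/G_i]).$$
\end{lemm}
\begin{proof}
Multiplying by copies of $\PP^1$, we may assume that all the $V_i$ have the same dimension $N$. Consider one of the quotients, say $[V/H]$, with $V\to C_1\times\dots\times C_N$. Choose an $H$-invariant finite morphism $\bigsqcup C_j\to\PP^1$. By Belyi's theorem \cite{Be}, any finite subset of $\PP^1(k)$ is sent into $\{0,1,\infty\}$ by some finite map $\PP^1\to\PP^1$ branched only over these three points. So we may assume that our morphism is branched only over $0,1,\infty$.

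A subgroup of finite index in a product contains a product of subgroups of finite index. Hence $V$ is dominated by a product of \'etale covers of the $C_j$. Let $C\to\PP^1$ be a Galois cover of genus at least two, branched only over $0,1,\infty$, which dominates these covers for all the given quotients. With $\Gamma=\Gamma_0\wr S_N$ we obtain finite morphisms
$$C^N\to V\to\Sym^N\PP^1=C^N/\Gamma,$$
and the second one is $H$-invariant. By Galois theory, $V=C^N/\Gamma_1$ for a subgroup $\Gamma_1\subset\Gamma$, and the action of each $h\in H$ lifts to an element of $\Gamma$.

Let $G\subset\Gamma\times H$ be the group of pairs $(\gamma,h)$ such that $\gamma$ lifts $h$. It is an extension of $H$ by $\Gamma_1$. So $f:[C^N/G]\to[V/H]$ satisfies $Rf_*\cO=\cO$, and $Lf^*$ is an embedding by the projection formula.
\end{proof}

\begin{lemm}\label{l.rigid}
For $C$ as in Lemma \ref{l.belyi} and $\Gamma=\Gamma_0\wr S_N$, we have $\HH^*(C^N)^\Gamma=k$ and $H^*(C^N,\cO)^\Gamma=k$.
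\end{lemm}
\begin{proof}
Let $\pi:C\to\PP^1$ be the cover. All three points are branch points, because $C$ has positive genus. Thus $(\pi_*\cO_C)^{\Gamma_0}=\cO_{\PP^1}$ and
$$(\pi_*T_C)^{\Gamma_0}=T_{\PP^1}(-[0]-[1]-[\infty])=\cO_{\PP^1}(-1).$$
The spectral sequence $H^q(C,\Lambda^pT_C)\Rightarrow\HH^{p+q}(C)$ is equivariant, so $\HH^*(C)^{\Gamma_0}=k$. Both assertions now follow from the K\"unneth formula.
\end{proof}

\begin{theo}\label{t.curve}
Every category $\cY$ of curve type has an orbifold Fano host which is the quotient of a smooth Fano variety by a finite group acting freely in codimension one.
\end{theo}
\begin{proof}
An embedding of smooth and proper categories has a left inverse. So by Lemma \ref{l.belyi}, $[\id_\cY]$ is a sum of classes of functors factoring through the categories $D^b([C^N/G_i])$.

Let $\Gamma=(\Gamma_0\wr S_N)\times\prod G_i$ act on $C^N$ through its first factor. The graph of $G_i\to\Gamma_0\wr S_N$ identifies $G_i$ with a subgroup of $\Gamma$ acting in the given way. By Lemma \ref{l.rigid}, Theorem \ref{t.crit} applies to $\cA=D^b(C^N)$ and $O=\cO_{C^N}$. Thus $\cY$ embeds into $\Fun(P,D^b(C^N))^\Gamma$ for a finite $\Gamma$-poset $P$. Extend scalars to $\CC$ and apply Propositions \ref{p.eq} and \ref{p.host}.
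\end{proof}

\begin{rema}
Apart from the condition on branch points, the proof of Lemma \ref{l.belyi} works over $\CC$. By Propositions \ref{p.eq} and \ref{p.host}, every complex curve quotient therefore has an orbifold Fano host. This removes the restrictions on the group and on invariant line bundles from the results of \cite[\S6]{KL} on quotients of products of two curves.
\end{rema}

\section{Abelian varieties and further examples}

\subsection{Abelian varieties}

\begin{prop}\label{p.ab}
Let $A$ be an abelian variety over $k$ and let $G$ be a finite group of automorphisms of the variety $A$. Then $[A/G]$ is of curve type.
\end{prop}
\begin{proof}
We may assume $\dim A>0$. Pull back $\dim A-1$ general very ample divisors from $A/G$ and intersect them. By the theorems of Bertini and Lefschetz, the result is a smooth connected $G$-stable curve $C\subset A$ which generates $A$. Let $J$ be its Jacobian, and let $A_0$ be $A$ with the linear action $a\mapsto g(a)-g(0)$. Summation is an equivariant surjective homomorphism $\sigma:J\to A_0$. Let $B$ be the identity component of its kernel.

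By Poincar\'e reducibility there is a homomorphism $s:A_0\to J$ such that $\sigma s$ is multiplication by a positive integer. Summing its $G$-conjugates, we may assume that $s$ is equivariant. The map
$$\tau:A\to A_0,\qquad\tau(a)=\sum_{g\in G}(a-g(0))$$
is equivariant too. Hence
$$A\times B\to J,\qquad(a,b)\mapsto s\tau(a)+b$$
is $G$-equivariant. It is an isogeny followed by a translation, so it is finite \'etale.

Choose a $G$-invariant divisor $D$ on $C$ of degree $N\ge2g(C)-1$. The map $\Sym^NC\to J$, $D'\mapsto[D'-D]$, is an equivariant projective bundle. Put
$$V=C^N\times_J(A\times B).$$
This is a $(G\times S_N)$-equivariant finite \'etale cover of $C^N$. It is connected because $\pi_1(C^N)\to\pi_1(J)$ is onto. So $[V/(G\times S_N)]$ is a curve quotient.

The variety $V/S_N$ is a projective bundle over $A\times B$. Therefore the morphism
$$f:[V/(G\times S_N)]\to[(A\times B)/G]$$
satisfies $Rf_*Lf^*\simeq\id$. The projection $\mathrm{pr}:[(A\times B)/G]\to[A/G]$ has a section $e$, given by the origin of $B$. Thus the identity of $D^b([A/G])$ equals $Le^*\circ Rf_*\circ Lf^*\circ\mathrm{pr}^*$, which factors through a curve quotient.
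\end{proof}

Together with Theorem \ref{t.curve}, this proves Theorem \ref{t.main}.

\subsection{Gluing and blowups}

\begin{prop}\label{p.closure}
(1) A smooth and proper category $\cY=\langle\cY_1,\cY_2\rangle$ is of curve type if and only if $\cY_1$ and $\cY_2$ are.\\
(2) Products of varieties of curve type, projective bundles over them, and their blowups along smooth centers of curve type are of curve type.\\
(3) For smooth projective varieties over $k$ of dimension at most three, being of curve type is a birational invariant.
\end{prop}
\begin{proof}
(1) The identity of $\cY_i$ factors through $\cY$. The class of $\id_\cY$ is the sum of the classes of the two projections, which factor through the $\cY_i$.

(2) A product of curve quotients is a curve quotient, which gives the first assertion. The others follow from (1) and Orlov's decompositions \cite{Or}.

(3) Points and curves are of curve type. By (1) and the blowup formula, a blowup along such a center is of curve type if and only if the original variety is. Now apply weak factorization \cite{AKMW}.
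\end{proof}

\begin{coro}\label{c.list}
The following smooth projective varieties over $k$ are of curve type, and so have orbifold Fano hosts.
\begin{enumerate}
\item Quotients of abelian varieties by free actions of finite groups.
\item Kummer surfaces, Hilbert schemes of points on abelian or Kummer surfaces, and generalized Kummer varieties.
\item Threefolds which are rational or birational to an abelian threefold.
\end{enumerate}
\end{coro}
\begin{proof}
Part (1) is a case of Proposition \ref{p.ab}. Part (3) follows from it and Proposition \ref{p.closure}. For (2), let $A$ be the abelian surface involved. By the McKay correspondence \cite{BKR,Ha} and its variants \cite{Pl,Me}, the varieties in question are derived equivalent to
$$[A/\mu_2],\quad[A^n/S_n],\quad[A^n/(\mu_2\wr S_n)],\quad[\ker(A^{n+1}\xrightarrow{+}A)/S_{n+1}].$$
Proposition \ref{p.ab} applies to each of these stacks.
\end{proof}

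\section{Discussions}\label{s.disc}

\subsection{Fields of definition}

The hypothesis $k=\Qb$ is used twice. Corollary \ref{c.poset} encodes coefficients by finite diagrams over $\QQ$, and Lemma \ref{l.belyi} uses Belyi's theorem. The second use appears to be the more serious one. It rigidifies a curve whose Jacobian contains $A$ up to isogeny, whereas a general deformation of that curve loses this factor.

\begin{ques}
Does a very general complex abelian variety of large dimension have an orbifold Fano host?
\end{ques}

\subsection{Smooth hosts}

The group $\Gamma$ is what makes the hypothesis $\HH^*(\cA)^\Gamma=k$ hold, and we do not know how to remove it from the host.

\begin{ques}
Is every abelian variety over $\Qb$ a Fano visitor?
\end{ques}

\subsection{Other rigid varieties}

Theorem \ref{t.crit} and Proposition \ref{p.host} apply to any smooth projective $\Gamma$-variety $W$ over $\Qb$ which has an equivariant Fano host and satisfies $\HH^*(W)^\Gamma=k$. We have used only powers of curves.

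\begin{ques}
Does every smooth projective variety over $\Qb$ satisfy condition (2) of Theorem \ref{t.crit} with $\cA=D^b(W)$ for some such $W$?
\end{ques}

A positive answer would settle Question \ref{q.main} over $\Qb$.

\end{document}
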